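# Self-induced decoherence in the Bose-Hubbard ring at fixed coupling: plateau, fluctuations and time scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** An isolated Bose gas can lose its one-body coherence without any environment. We determine this loss for the exact Bose-Hubbard dynamics of $N$ bosons that start on one site of a ring of $M$ sites. The results hold for every fixed nonzero interaction, in a large-size limit that includes every fixed filling. The one-body purity has long-time average $2/M$ and variance $8/M^3$ to leading order, and its fluctuations are Gaussian. We also obtain the decay curve and an intermediate plateau $3/M$ on even rings. No incommensurability of the energies is assumed. We prove it, to every fixed order, for the band of levels that carries the initial state, by showing that the harmonics of this band are asymptotically the Taylor coefficients of the Lambert function.

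## I. Introduction

Decoherence is usually attributed to an environment. An observer who measures only one-body quantities does not need one, because the unobserved correlations of the system can take its place. This is self-induced decoherence. To establish it in a given model, one must show that the purity of the one-body density matrix becomes small and stays small at most times.

Rico-Pérez [1] studied this question for the Bose-Hubbard ring with all particles initially on one site. That work combined simulations for $N,M\le6$ with formulas for the mean and variance of the purity. The formulas rest on two assumptions: the eigenstates may be replaced by non-interacting ones, and the differences of energy differences are incommensurate. For growing $N=M$ they give a mean exponentially close to $1/M$ and an exponentially small variance. Reference [1] cautions that the true fluctuations should be larger, but does not determine them.

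The second assumption is a non-resonance condition, of the kind that underlies general equilibration theorems [2,3]. Such conditions have been proved for generic local Hamiltonians [4] and for chains with a designed small perturbation [5]. Those results say nothing about a clean ring at a prescribed coupling. It is also well known that $N$ bosons on one site form a bound "stack" which tunnels as one heavy particle [6,7,8]. The leading tunnelling amplitude does not determine the long-time purity, however, because a pure cosine band is resonant.

Here we remove both assumptions. We find the mean, the variance and the limiting distribution of the purity for the Hamiltonian and initial state of Ref. [1]. We need no flux, disorder, generic coupling or prime length. The main new ingredient is an asymptotic formula for every harmonic of the stack band at fixed coupling.

Section II defines the quantities and states the main result. Section III A isolates the stack band, and Sec. III B shows that only its energies matter. Sections III C and III D compute these energies and exclude resonances. Section III E derives the evolution of the purity, and Sec. IV concludes. The Appendix treats a sum of random phases.

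## II. Decoherence of the one-body description

### A. Purity and its time statistics

For an $N$-boson state $\Psi_t$, the one-body density matrix and its purity are
$$
\rho_1(t)_{xy}=\frac1N\langle\Psi_t|a_y^\dagger a_x|\Psi_t\rangle,\qquad P(t)=\operatorname{Tr}\rho_1(t)^2 .
$$
A pure condensate has $P=1$, and the smallest possible value is $1/M$. We write
$$
\bar P(\tau)=\frac1\tau\int_0^\tau P(t)\,dt,\qquad \bar P=\lim_{\tau\to\infty}\bar P(\tau),\qquad \sigma_P^2=\overline{(P-\bar P)^2}.
$$
The *long-time distribution* of $P$ is the limit, as $\tau\to\infty$, of its distribution for $t$ uniform in $[0,\tau]$. It exists because $P$ is a trigonometric polynomial.

### B. The Bose-Hubbard ring

In the units of Ref. [1],
$$
H=T+V\sum_{x\in\mathbb Z_M}n_x(n_x-1),\qquad T=\sum_{x\in\mathbb Z_M}\big(a_x^\dagger a_{x+1}+a_{x+1}^\dagger a_x\big).
$$
Let $|x\rangle$ be the stack of $N$ bosons on site $x$, and let $\Psi_t=e^{-iHt}|0\rangle$. Put $U=2|V|$ and
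$$
L=\sum_{l=1}^{N-1}\frac1l,\qquad \Omega=\frac{UN}{L},\qquad \varepsilon=\frac{L}{U^N(N-1)!},\qquad J=\Omega\varepsilon=\frac{N}{U^{N-1}(N-1)!}.
$$
Here $J$ is the familiar leading-order tunnelling amplitude of a stack [6,7]. Note that $\varepsilon=N^{-N(1+o(1))}$.

We fix $V\ne0$ and $\Lambda>0$. The constants $C$, and those in $O(\cdot)$, may depend on $V$, $\Lambda$ and the fixed parameters of a statement, but not on $N$, $M$ or $t$. Throughout, $N$ exceeds a threshold with the same dependence.

**Theorem 1.** *Let $72\le M\le\Lambda N$.*

*(a) The mean and variance of the purity are*
$$
\bar P=\frac2M+O(M^{-7/4}),\qquad \sigma_P^2=\frac8{M^3}+O(M^{-13/4}).
$$

*(b) As $M\to\infty$, the long-time distribution of $(P-2/M)\sqrt{M^3/8}$ converges to the standard normal distribution.*

*(c) As $M\to\infty$, uniformly for bounded $s$,*
$$
P\Big(\frac{s}{2J}\Big)\longrightarrow\sum_{x\in\mathbb Z}\mathcal J_x(s)^4,
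$$
*where $\mathcal J_x$ is the Bessel function.*

*(d) Fix $\alpha>0$, $\alpha\neq1$, and let $\tau=J^{-1}\varepsilon^{-\alpha}$. Then $\bar P(\tau)=c/M+O(M^{-3/2})$, where $c=3$ if $M$ is even and $\alpha<1$, and $c=2$ otherwise.*

We give the proof for $V>0$. The change needed for $V<0$ is described at the end of Sec. III E.

## III. Analysis of the exact dynamics

### A. Why the stack holds together

Let $S=\frac12\big(N^2-\sum_x n_x^2\big)$ be the number of pairs of bosons on different sites. After dropping a constant,
$$
H=T-US .
$$
Let $Q$ project onto the orthogonal complement of the stacks. On the range of $Q$ we have $S\ge N-1$.

**Lemma 1.** *In the occupation basis, the row of $T$ belonging to any configuration other than a stack has sum at most $18S/\sqrt N$.*

*Proof.* Let $k=N-\max_xn_x\ge1$. Then $2S\ge N^2-N(N-k)=Nk$. The row sum is
$$
\sum_x\sum_{y=x\pm1}\sqrt{n_x(n_y+1)}\le\sum_x\sum_{y=x\pm1}\sqrt{n_xn_y}+2\sum_x\sqrt{n_x}.
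$$
Separating the most occupied site bounds the first term by $3\sqrt{Nk}+2k$ and the second by $2\sqrt N+2k$. The total is at most $9k\sqrt N\le 18S/\sqrt N$. ∎

Since $T$ is symmetric, Lemma 1 gives $QTQ\le18N^{-1/2}S$. Hence $QHQ\le-\frac34UN$ on the range of $Q$. For $|E|\le UN/4$, the resolvent $G(E)=(E-QHQ)^{-1}$ on that range therefore has norm at most $2/(UN)$. The vectors $T|x\rangle$ lie in the range of $Q$, are mutually orthogonal, and have norm $\sqrt{2N}$.

We now use the standard Feshbach reduction. For $K\in(2\pi/M)\mathbb Z_M$ define
$$
|K\rangle=M^{-1/2}\sum_xe^{iKx}|x\rangle,\qquad F_x(E)=\langle x|TG(E)T|0\rangle .
$$
By translation and reflection symmetry, $\langle K|TG(E)T|K\rangle=\sum_xF_x(E)\cos Kx$. For real $E$ this function is decreasing and takes values in $[0,4/U]$. So the equation
$$
E_K=\sum_{x\in\mathbb Z_M}F_x(E_K)\cos Kx \tag{1}
$$
has a unique solution $E_K=E_{-K}$ in $[0,4/U]$.

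Substitution shows that $|K\rangle+G(E_K)T|K\rangle$ is an eigenvector of $H$ with eigenvalue $E_K$. By the min-max principle, these are the $M$ highest levels of $H$. We call them the *stack band*. The second term of the eigenvector has squared norm at most $8/(U^2N)$, and so, for all $t$,
$$
\big|\langle K|e^{-iHt}|K\rangle-e^{-iE_Kt}\big|\le\frac{16}{U^2N}. \tag{2}
$$

### B. Role of the eigenstates

Reference [1] argues that long-time decoherence is governed by the energies rather than by the deformation of the eigenstates. A rigorous version of this holds if the undeformed states are taken to be the stacks. Define
$$
\psi_t(x)=\frac1M\sum_Ke^{iKx-iE_Kt},\qquad \Pi(t)=\sum_x|\psi_t(x)|^4 .
$$

**Proposition 2.** *For all $t$, the trace norm of $\rho_1(t)-\operatorname{diag}|\psi_t(x)|^2$ is at most $C/N$. Consequently*
$$
|P(t)-\Pi(t)|\le C\Big(N^{-1}\max_x|\psi_t(x)|^2+N^{-2}\Big). \tag{3}
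$$

*Proof.* Let $c(x)=\langle x|\Psi_t\rangle$. By (2) and Parseval's identity, $\|c-\psi_t\|_2\le C/N$. Hence $\|Q\Psi_t\|^2=1-\|c\|_2^2\le C/N$.

Insert $\Psi_t=(1-Q)\Psi_t+Q\Psi_t$ into $\rho_1$. There are three contributions.

- The stack part is $\operatorname{diag}|c(x)|^2$. It is within $2\|c-\psi_t\|_2$ of $\operatorname{diag}|\psi_t(x)|^2$ in trace norm.
- The $Q$ part is positive and has trace $\|Q\Psi_t\|^2$.
- The cross term is $X+X^\dagger$, where $X_{xx}=0$ and $X_{xy}=N^{-1/2}\langle y;x|\Psi_t\rangle\,\overline{c(y)}$ for $x\ne y$. Here $|y;x\rangle$ has $N-1$ bosons on $y$ and one on $x$.

The matrix $\sqrt N X$ is a product of two matrices with Hilbert-Schmidt norms at most $\|Q\Psi_t\|$ and $1$. Thus $\|X\|_1\le C/N$, which proves the first claim. Expanding $\operatorname{Tr}\rho_1^2$ gives (3). ∎

### C. Role of the energies

**Theorem 3.** *Fix $m\ge1$ and let $M\ge12(m+2)$. There are numbers $Y_0,\dots,Y_m$, independent of $K$, such that*
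$$
E_K=\Omega\sum_{j=0}^mY_j\,(2\varepsilon\cos K)^j+O(\Omega\varepsilon^{m+1}). \tag{4}
$$
*As $N\to\infty$, uniformly in $M$,*
$$
Y_0\to0,\qquad Y_j\to\frac{(-j)^{j-1}}{j!}\quad(j\ge1).
$$

These limits are the Taylor coefficients of the Lambert function, the inverse of $y\mapsto ye^y$ [9]. What we shall need is that none of them vanishes for $j\ge1$. The proof has five steps.

**Step 1: tunnelling paths.** Label the particles, so that a configuration is a point $\xi\in\mathbb Z_M^N$ and $T$ moves one particle by one site with amplitude 1. A *path to $x$* is a sequence $\gamma=(\xi_0,\dots,\xi_\ell)$ of such moves from the stack $0$ to the stack $x$, with no stack in between. Its weight is
$$
w_E(\gamma)=\prod_{i=1}^{\ell-1}\frac1{E+US(\xi_i)} .
$$
Expanding $G$ in powers of the hopping gives $F_x(E)=\sum_\gamma w_E(\gamma)$.

For $|E|\le UN/4$, the weights are dominated by those at $E=-UN/4$, where $E+US\ge US/2$. The dominating sums can be evaluated in the occupation basis. There, by Lemma 1, the matrix $(E+US)^{-1}QTQ$ has row sums at most $36/(U\sqrt N)$. So all paths of length $\ell$, with all endpoints, have total absolute weight at most $C\big(36/(U\sqrt N)\big)^{\ell-2}$.

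Put $A=3(m+2)$, so that $M\ge4A$. Call a path *short* if $\ell\le AN$. The other paths have total absolute weight at most
$$
N^{-AN/3}\le\varepsilon^{m+1}. \tag{5}
$$
A short path ends at a site with $|x|\le A$.

**Step 2: trial functions.** Give each site an integer height, and list the heights of the particles as $r_1\ge\dots\ge r_N$. For positive numbers $z_1,\dots,z_N$ set
$$
\varphi_z(\xi)=\prod_{j=1}^Nz_j^{-r_j}.
$$
A *cluster* is a maximal interval $I=[a,b]$ of indices with equal heights. Lowering one particle of $I$ by one unit multiplies $\varphi_z$ by $z_b$. Raising one multiplies it by $1/z_a$. The number of pairs with different heights is
$$
S_r=\sum_I|I|(N-b)\le S .
$$

For $0<\kappa\le1/4$, choose
$$
z_j=U(N-j)-\frac\Omega j\quad(j<N),\qquad z_N=\frac{\kappa\Omega}N . \tag{6}
$$
For $j<N$ we have $z_j=U(N-j)(1-t_j)$, with $t_j=N/\big(Lj(N-j)\big)\le\frac12$ and $\sum_jt_j=2$. Since $1-t\ge e^{-2t}$ on $[0,\frac12]$,
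$$
z_j\ge\tfrac12U(N-j)\quad(j<N),\qquad \prod_{j=1}^Nz_j\ge\frac{\kappa e^{-4}}{\varepsilon}. \tag{7}
$$

On every configuration other than a stack,
$$
\sum_I|I|\,z_b\le US-\tfrac34\Omega . \tag{8}
$$
To see this, note that the left side is at most $US_r-\Omega\sum_{I:\,b<N}|I|/b+\kappa\Omega$. If there are at least two clusters, the first has $|I|=b<N$, and (8) follows. If there is only one, then $S_r=0$, and (8) follows from $US\ge U(N-1)\ge\Omega$.

For $\kappa=1/4$, we have $z_a\ge U(N-a+1)/4$ when $a<N$, and $1/z_N=4L/U$. Hence
$$
\sum_I\frac{|I|}{z_a}\le\frac4U\sum_{i=1}^N\frac1i+\frac{4L}U\le CL . \tag{9}
$$

**Step 3: paths that only move forward dominate.** On the infinite chain $\mathbb Z$, let $f_j(E)$ be the total weight of the paths to $j\ge1$ in which every move is to the right. Set $f_0=0$. Let $F^{\rm s}_x$ be the contribution of short paths to $F_x$ on the ring, and put $B=4e^4$.

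**Lemma 4.** *For complex $|E|\le\Omega/2$, all $j\geq 1$ and $|x|\le A$,*
$$
|f_j(E)|\le\Omega(B\varepsilon)^j,\qquad |F^{\rm s}_x(E)-f_{|x|}(E)|\le N^{-1/2}\,\Omega(B\varepsilon)^{|x|}.
$$

*Proof.* Take the height of a site to be its distance from $x$ on the ring. Let $\mu(\xi)$ count the particles at the maximal height $\lfloor M/2\rfloor\ge2A$. Each of these still needs at least $2A$ moves to reach $x$. So $\mu\le N/2$ all along a short path.

Use (6) with $\kappa=1/4$, and put $\varphi=2^\mu\varphi_z$. Let $T_h$ be the hopping in which every move that does not lower the height is multiplied by $h=\sqrt N$. We bound $T_h\varphi/\varphi$ at a configuration that is not a stack and has $\mu\le N/2$.

- A particle below the maximal height has at most one lowering move, which contributes $z_b$.
- For even $M$, a particle at the maximal height has two lowering moves, each contributing $z_\mu/2$.
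- For odd $M$, such a particle has one lowering move, contributing $z_\mu/2$, and one level move, contributing $h$. By (7), $h\le z_\mu/2$.
- Each particle has at most two raising moves, each contributing at most $2h/z_a$.

By (8) and (9),
$$
T_h\varphi\le\big(US-\tfrac34\Omega+ChL\big)\varphi\le\big(US-\tfrac12\Omega\big)\varphi . \tag{10}
$$
At the initial stack, $T_h\varphi/\varphi\le Nz_N+4Nh/z_1\le\Omega$. By (7), $\varphi\le(B\varepsilon)^{|x|}$ there, while $\varphi=1$ at the final stack.

Start from $T_h\varphi$ at the initial stack. Apply $\varphi\ge(US-\Omega/2)^{-1}T_h\varphi$ repeatedly, and discard the nonnegative terms that do not belong to short paths to $x$. This gives
$$
\sum_{\gamma\ \rm short}h^{\nu(\gamma)}\,w_{-\Omega/2}(\gamma)\le\Omega(B\varepsilon)^{|x|},
$$
where $\nu(\gamma)$ counts the moves that are not lowering. The paths with $\nu=0$ are exactly those counted by $f_{|x|}$. All others carry a factor of at least $h$. Since $|w_E|\le w_{-\Omega/2}$, the second bound follows.

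The first bound follows from the same iteration on $\mathbb Z$, with height equal to $j$ minus the position and with lowering moves only. It uses only (7) and (8). ∎

**Step 4: summing the forward paths.** By Lemma 4, the functions $g_j(y)=f_j(\Omega y)/(\Omega\varepsilon^j)$ satisfy $|g_j|\le B^j$ on $|y|\le1/2$. Define
$$
g(y,u)=\sum_{j\ge1}g_j(y)u^j,\qquad u_N(y)=y\prod_{l=1}^{N-1}\Big(1+\frac y{lL}\Big).
$$

**Lemma 5.** *For $0<y\le10^{-3}$, we have $g(y,u_N(y))=y$.*

The trial function in the proof is a Bethe string of the Bose-Hubbard model with one-way hopping, which is known to be integrable [10,11]. We verify directly what we need.

*Proof.* Work on $\mathbb Z$, with height equal to minus the position, so that $S_r=S$. Let $T_\to$ contain only the moves to the right. Put
$$
E=\Omega y,\qquad \zeta_j=U(N-j+y/L),\qquad Z=\prod_{j=1}^N\zeta_j=u_N(y)/\varepsilon .
$$
On every configuration,
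$$
T_\to\varphi_\zeta=\Big(\sum_I|I|\zeta_b\Big)\varphi_\zeta=(E+US)\varphi_\zeta .
$$
At the stack $j$ we have $\varphi_\zeta=Z^j$. Start at the stack $0$, iterate this identity for $n$ moves, and stop each path when it reaches a stack. We obtain
$$
E=\sum_{1\le j\le n/N}f_j(E)Z^j+R_n ,
$$
where $R_n\ge0$ collects the paths that have not yet stopped. It remains to show that $R_n\to0$.

Take $z$ as in (6), with $\kappa$ chosen so that $\prod_jz_j=Z$. This is allowed, because (7) gives $\kappa\le e^4u_N(y)\le e^4ye^y\le1/4$. We have $\zeta_j\ge z_j$ for $j<N$, and the two full products agree. Therefore
$$
\frac{\varphi_\zeta}{\varphi_z}=\prod_{j<N}\Big(\prod_{i\le j}\frac{\zeta_i}{z_i}\Big)^{-(r_j-r_{j+1})}\le1 .
$$
Since $S\le N^2/2$, inequality (8) gives $(E+US)^{-1}T_\to\varphi_z\le\vartheta\varphi_z$ off the stacks, for some $\vartheta<1$ depending on $N$. Hence $R_n\le\vartheta^{n-1}Nz_N\to0$. ∎

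**Step 5: solving for the band.** Put $u_K=2\varepsilon\cos K$ and $y_K=E_K/\Omega=O(L/N)$. For $1\le j\le A$, the Chebyshev identity writes $2\varepsilon^j\cos jK$ as $u_K^j$ plus lower powers of $u_K$ with coefficients $O(\varepsilon^2)$. So (1), (5) and Lemma 4 give
$$
y_K=\tilde g(y_K,u_K)+O(\varepsilon^{m+1}),\qquad \tilde g(y,u)=\sum_{j=0}^A\tilde g_j(y)u^j . \tag{11}
$$
The functions $\tilde g_j$ are analytic and independent of $K$. They satisfy $\tilde g_j=g_j+O(N^{-1/2})$ on $|y|\le1/2$, with $g_0=0$.

Let $g^A$ be the series $g$ truncated after $u^A$. On $|y|\le1/2$, $|u|\le1/(20B)$, the three functions $g$, $g^A$ and $\tilde g$ are bounded by $1/16$. By Cauchy's estimate, each maps the disc $|y|\le1/4$ into itself with Lipschitz constant at most $1/4$. Their fixed points $Y(u)$, $Y^A(u)$ and $\tilde Y(u)$ are thus unique, bounded and analytic in $u$. The contraction property and (11) give
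$$
y_K=\tilde Y(u_K)+O(\varepsilon^{m+1}),\qquad \tilde Y-Y^A=O(N^{-1/2}),\qquad Y^A-Y=O(|u|^{A+1}).
$$

Let $Y_j$ be the Taylor coefficients of $\tilde Y$. The first relation yields (4). The other two show that, for $j\le m$, the $Y_j$ are within $O(N^{-1/2})$ of the Taylor coefficients of $Y$. By Lemma 5 and uniqueness of the fixed point, $Y$ is the local inverse of $u_N$.

Finally, $\sum_l(lL)^{-1}=1$ and $\sum_l(lL)^{-2}\to0$, so $u_N(y)\to ye^y$ locally uniformly. The Taylor coefficients of the inverse therefore converge to $(-j)^{j-1}/j!$. This proves Theorem 3. ∎

### D. Absence of resonances

Successive terms of (4) are separated by a factorially small ratio. A nonzero sum of boundedly many $M$-th roots of unity is at worst exponentially small. Hence terms of different orders cannot cancel. The use of the arithmetic of roots of unity to exclude degeneracies follows Shiraishi and Tasaki [12], who treated free fermions on rings of prime length with a flux.

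**Theorem 6.** *Fix $q\ge1$, let $12(q+2)\le M\le\Lambda N$, and put $\beta=q2^{q+1}$. For momenta $K_1,\dots,K_q$ and $K'_1,\dots,K'_q$ define*
$$
\omega=\sum_{a=1}^q\big(E_{K_a}-E_{K'_a}\big),\qquad p_j=\sum_{a=1}^q\big[(2\cos K_a)^j-(2\cos K'_a)^j\big].
$$
*Then $\omega=0$ if and only if the two lists agree up to order and signs. Otherwise, the least $j$ with $p_j\ne0$ satisfies $1\le j\le q$, and*
$$
\tfrac14\beta^{-M}\,\Omega\varepsilon^j\le|\omega|\le C\Omega\varepsilon^j . \tag{12}
$$

*Proof.* If the lists agree up to order and signs, then $\omega=0$. If not, the two multisets of cosines differ, and Newton's identities give $p_j\neq0$ for some $j\le q$. Take the least such $j$.

This $p_j$ is an algebraic integer in $\mathbb Q(e^{2\pi i/M})$. It has at most $M$ conjugates, each of modulus at most $\beta$, and their product is a nonzero integer. Hence $|p_j|\ge\beta^{-M}$.

Theorem 3 with $m=q$ gives $\omega=\Omega\varepsilon^j\big(Y_jp_j+O(\varepsilon)\big)$. We have $|Y_j|\ge1/2$, and $\varepsilon\beta^M\to0$ because $M\le\Lambda N$. This proves (12). ∎

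### E. Evolution of the purity

Summing over $x$ gives
$$
\Pi(t)=M^{-3}\sum_{K_1+K_2=K_3+K_4}e^{-i(E_{K_1}+E_{K_2}-E_{K_3}-E_{K_4})t}, \tag{13}
$$
with momenta added modulo $2\pi$. Consider any product of $q$ factors $e^{-iE_Kt}$ and $q$ conjugate factors. By Theorem 6, its time average equals its expectation when the phases $-E_Kt$ are replaced by uniform random phases $\theta_K=\theta_{-K}$ that are otherwise independent. The Appendix analyses this random model.

*Proof of Theorem 1(a).* Theorem 6 with $q=4$ and Lemma 7 give
$$
\bar\Pi=\frac2M+O(M^{-2}),\qquad \overline{(\Pi-\bar\Pi)^2}=\frac8{M^3}+O(M^{-4}),\qquad \overline{\textstyle\sum_x|\psi_t(x)|^8}\le\frac{384}{M^3}.
$$
The last bound implies $\overline{\max_x|\psi_t(x)|^4}\le CM^{-3/2}$. By (3),
$$
\Big(\overline{(P-\Pi)^2}\Big)^{1/2}\le C\big(N^{-1}M^{-3/4}+N^{-2}\big)\le CM^{-7/4}. \tag{14}
$$
The means of $P$ and $\Pi$ therefore differ by $O(M^{-7/4})$, and so do their standard deviations. This gives (a).

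*Proof of (b).* Write $M^3\Pi=\mathcal N+X_0+X_1$, as in the Appendix. For each fixed $n$, Theorem 6 with $q=2n$ shows that the $n$-th time moment of $X_0$ equals its random-phase moment once $M$ is large. By Lemma 7 and the method of moments, the long-time distribution of $X_0/\sqrt{8M^3}$ tends to the standard normal distribution. By Lemma 7 and (14), the remainder $P-2/M-M^{-3}X_0$ has root mean square $o(M^{-3/2})$. It does not affect the limit.

*Proof of (c).* At $t=s/(2J)$, Theorem 3 gives $E_Kt=\text{const}+s\cos K+o(1)$, uniformly in $K$. Up to a global phase and an error $o(1)$ in $\ell^2$,
$$
\psi_t(x)=\frac1M\sum_Ke^{iKx-is\cos K}=\sum_{n\in\mathbb Z}(-i)^{x+nM}\mathcal J_{x+nM}(s).
$$
Let $M\to\infty$ and apply (3).

*Proof of (d).* Apply (12) with $q=2$ to the frequencies $\omega$ in (13). There are three kinds of terms.

- Terms with $\omega=0$ number $2M^2+O(M)$, by Lemma 7.
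- Terms with $p_1\ne0$ have $|\omega|\tau\ge\frac14 16^{-M}\varepsilon^{-\alpha}$. This exceeds every power of $N$, so they average out.
- Terms with $p_1=0$ and $\omega\neq0$ have $\frac14 16^{-M}\varepsilon^{1-\alpha}\le|\omega|\tau\le C\varepsilon^{1-\alpha}$. They average out if $\alpha>1$. If $\alpha<1$, each averages to $1+O(\varepsilon^{1-\alpha})$.

To count the third kind, put $v_a=e^{iK_a}$. The momentum constraint is $v_1v_2=v_3v_4$, so
$$
p_1=\big(1+(v_1v_2)^{-1}\big)(v_1+v_2-v_3-v_4).
$$
The second factor vanishes only if $\{v_1,v_2\}=\{v_3,v_4\}$, and then $\omega=0$. The first vanishes only if $K_1+K_2=\pi$. This is impossible for odd $M$. For even $M$ it gives $M^2+O(M)$ terms of the third kind.

Thus $\bar\Pi(\tau)=c/M+O(M^{-2})$. Using $\max_x|\psi_t(x)|^2\le\Pi^{1/2}$ in (3), we get $|\bar P(\tau)-\bar\Pi(\tau)|\le CM^{-3/2}$. ∎

*Attractive interactions.* Both $H$ and the initial state are real, so replacing $H$ by $-H$ leaves $P(t)$ unchanged. For $V<0$ we may therefore work with $-T-US$. A path of length $\ell$ then acquires the sign $(-1)^\ell$. Forward paths to $x$ have $\ell=N|x|$, and all other paths were bounded in absolute value. Hence (4) holds with $\cos K$ replaced by $(-1)^N\cos K$, and the remaining arguments are unaffected.

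## IV. Conclusions

Self-induced decoherence does occur in the setting of Ref. [1], at every fixed nonzero coupling. For large systems, however, its size differs from the extrapolation of the weak-interaction formulas given there. The plateau is twice the minimal purity, and the variance is $8/M^3$ rather than exponentially small. At leading order, neither quantity depends on the coupling or on the filling.

The mechanism is the tunnelling of the whole stack into a superposition of positions. The purity stays near 1 for times much shorter than $1/J$, and then decays along the Bessel curve. On even rings, a resonance at total momentum $\pi$ holds its average at $3/M$. The second harmonic of the band removes this resonance on the much longer scale $1/(J\varepsilon)$.

The results are asymptotic in $N$ at fixed $V$. They make no claim about $V\to0$, or about the small systems simulated in Ref. [1]. Non-resonance is proved for the stack band, which carries all but $O(1/N)$ of the initial state, and not for the whole spectrum. The crossover at $V^2N$ of order one, where our reduction to the band no longer applies, is not treated here.

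## Appendix: Sums of random phases

The statement below is a discrete, reflection-symmetric relative of known results on $L^4$ norms of random polynomials [13,14]. We prove the version that we need.

Assign independent uniform phases $\theta_K=\theta_{-K}$ to the classes $\{K,-K\}$, and let $\psi(x)=M^{-1}\sum_Ke^{iKx+i\theta_K}$. A *quadruple* is one of the $M^3$ solutions of $K_1+K_2=K_3+K_4$. Its monomial is
$$
\chi=e^{i(\theta_{K_1}+\theta_{K_2}-\theta_{K_3}-\theta_{K_4})}.
$$
Call a quadruple *trivial* if $\chi\equiv1$, *generic* if its four classes are distinct, and *exceptional* otherwise. Let $\mathcal N$ be the number of trivial quadruples. Let $X_0$ and $X_1$ be the sums of $\chi$ over the generic and the exceptional ones. Both sums are real, and
$$
M^3\sum_x|\psi(x)|^4=\mathcal N+X_0+X_1 .
$$

**Lemma 7.** *The variables $X_0$ and $X_1$ have mean zero and are uncorrelated. Moreover,*
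$$
\mathcal N=2M^2+O(M),\qquad \mathbb EX_0^2=8M^3+O(M^2),\qquad \mathbb EX_1^2=O(M^2),\qquad \mathbb E\sum_x|\psi(x)|^8\le\frac{384}{M^3}.
$$
*For fixed $n\geq 3$, the $n$-th cumulant of $X_0$ is $O(M^{n+1})=o(M^{3n/2})$.*

*Proof.* Distinct monomials are orthonormal. This gives the first sentence.

*Trivial quadruples.* There are $2M^2-M$ quadruples with $\{K_1,K_2\}=\{K_3,K_4\}$. Any other trivial quadruple involves a sign change. This forces $2K_1=0$, $2K_2=0$ or $2(K_1+K_2)=0$, which leaves $O(M)$ cases.

*Exceptional quadruples.* Any three momenta of a quadruple are free, so only $O(M^2)$ quadruples have a repeated class. Each nontrivial monomial arises from $O(1)$ of them. Indeed, if no phase cancels, the monomial determines the four classes. If a pair cancels, say $K_3=\pm K_1$, then nontriviality forces $K_3=-K_1$. The equation $2K_1=K_4-K_2$ then leaves at most two values of $K_1$ for each choice of $K_2,K_4$. Hence $\mathbb EX_1^2=O(M^2)$.

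*Generic quadruples.* There are $M^3+O(M^2)$ of these. Each shares its monomial with the eight quadruples obtained from it by the swaps $1\leftrightarrow2$ and $3\leftrightarrow4$ and by reversing all signs. Reversing only some signs preserves the constraint for just $O(M^2)$ quadruples. Hence $\mathbb EX_0^2=8M^3+O(M^2)$.

*Eighth moment.* Expand $|\psi(x)|^8$. At most $4!\,2^4M^4$ terms have nonzero expectation, and each has modulus $M^{-8}$. Summing over $x$ gives the bound.

*Cumulants.* The $n$-th cumulant of $X_0$ is a sum of bounded joint cumulants, one for each $n$-tuple of generic quadruples. By invariance under shifts of the phases, such a term vanishes unless the product of the monomials is 1. By independence, it also vanishes unless the quadruples are connected through shared classes.

If the product is 1, we can match each of the $2n$ positive phases with a negative phase of the same class. Fix the matching and the relative signs of the matched momenta; there are $O(1)$ choices. This defines a 4-regular multigraph on the $n$ quadruples, without loops. It has one momentum on each edge and one linear equation, with coefficients $\pm1$, at each vertex.

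A component with $v$ vertices has $2v$ edges. The momenta outside a spanning tree determine those on the tree, so the component has at most $M^{v+1}$ solutions. A graph whose degrees are all even has no bridge, so the tree can be chosen to avoid any given edge. With the momentum on one edge prescribed, there are therefore at most $M^v$ solutions.

By connectedness, we can order the components so that each one after the first shares a class with an earlier one. The total number of contributing tuples is thus $O(M^{n+1})$. ∎
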